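\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\lang}{\longrightarrow}

\title{\bf Tame abelian coverings of arithmetic schemes:\\ a short proof of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives short proofs of the two main theorems of A.~Schmidt's paper \cite{S1}.
Both concern the tame fundamental group $\pi_1^t(X,X-U)$, where $X$ is a normal connected
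scheme of finite type over $\Z$ and $U\subset X$ is a dense open subscheme. This is the
quotient of $\pi_1(U)$ obtained by admitting only those Galois coverings whose inertia
groups over $X$ have order prime to the residue characteristic.

\begin{itheorem}\label{i1}
Let $U$ be a dense open subscheme of a regular connected scheme $X$ which is proper over
$\Z$. Then the maximal pro-nilpotent quotient of $\pi_1^t(X,X-U)$ is the same quotient of
$\pi_1(U)$ for every such $X$.
\end{itheorem}

The second theorem lies deeper and is our main concern. It requires neither properness
nor regularity.

\begin{itheorem}\label{i2}
Let $k$ be a number field with ring of integers $\cO$. Let $X$ be a normal scheme and
$X\to\Spec(\cO)$ a flat surjective morphism of finite type with connected geometric
generic fibre. Then $\pi_1^t(X,X-U)^{ab}$ is finite for every nonempty open $U\subset X$.
In particular, $\pi_1(X)^{ab}$ is finite.
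\end{itheorem}

In \cite{S1}, theorem~\ref{i2} is deduced from the finiteness theorem of Katz and Lang
(\cite{K-L}, th.~1), which rests on a study of the Galois coinvariants of Tate modules of
Jacobians. The deduction first shows that the group is a finite group times finitely many
groups $\Z_p$, and then excludes $\Z_p$-extensions. Kerz and Schmidt (\cite{K-S1},
th.~2.7) treat a variant of the tame fundamental group, again by reduction to \cite{K-L};
for related results see \cite{S2}, th.~7.1, \cite{K-S2}, th.~7.4, and \cite{Hi}. Steklov
\cite{St} has recently derived the case $U=X$ from a stronger theorem, whose proof uses
integral points (Rumely, Moret-Bailly), alterations, Albanese varieties and Frobenius
weights.

The proof below uses none of these tools and does not quote \cite{K-L}. It consists in
applying one observation twice: in an abelian extension, a tame inertia group in
codimension one embeds into the roots of unity of the residue field, and so is finite.
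For a fibration into curves, dividing by finitely many such groups leaves the unramified
coverings, and these are controlled by the class number of a single closed fibre. For the
field of constants, the same procedure leaves the narrow class number of $k$. All primes
are handled at once, and no sections or auxiliary base extensions are needed. Besides
basic facts on schemes and inertia groups, the only inputs are three classical theorems,
which are stated in section~\ref{s1}.

What is offered here is the shorter route; the results and several of the ideas are due
to others. Proposition~\ref{geom} is a form of the theorem of Katz and Lang, and the plan
of fibring into curves, bounding the boundary contribution by roots of unity and passing
to a finite field is theirs. The comparison of the abelian coverings of a curve with
those of its reduction also appears in Bloch's work \cite{Bl}. That a vertical divisor
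can absorb only a bounded amount of ramification from the constants is the point of
\cite{S1}, lemma~3.2; here it becomes the inequality (\ref{ineq}). The criterion used for
theorem~\ref{i1} is a variant of \cite{S1}, cor.~2.6 (see also \cite{K-S2}, th.~1.2). We
obtain it from Grothendieck's argument for the birational invariance of $\pi_1$
(\cite{SGA1}, X, \S3), without Parshin chains, valuations of higher rank or a third
compactification.

\section{Tame coverings and inertia groups}\label{s1}

All schemes are noetherian, and base points are omitted. Let $X$ be normal and connected
with function field $K$. For a finite Galois extension $L|K$ we write $X_L$ for the
normalization of $X$ in $L$. The inertia group $T_y\subset G(L|K)$ of a point $y\in X_L$
consists of the automorphisms which fix $y$ and act trivially on $k(y)$. It is trivial if
and only if $X_L\to X$ is \'etale at $y$, and it maps onto the corresponding inertia group
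of every Galois subextension (\cite{SGA1}, V, \S2; \cite{Bo}, V, \S2). If $L|K$ is
abelian, then $T_y$ depends only on the image $x\in X$ of $y$, and we call it the inertia
group of $x$. For infinite extensions one passes to the limit.

\begin{defi}
Let $U\subset X$ be a dense open subscheme such that $U_L\to U$ is \'etale. This covering
is {\bf tame} along $X-U$ if $\#T_y$ is invertible in $k(y)$ for all $y\in X_L$.
\end{defi}

The group $\pi_1^t(X,X-U)$ is the Galois group over $K$ of the union of these fields $L$.
In \cite{S1} the condition is worded differently: over the strict henselization of $X$ at
each $x\in X-U$, the covering is to be dominated by a sum of Galois coverings of degree
invertible in $k(x)$. This is the same condition, because after that base change
$U_L\to U$ is a sum of connected Galois coverings with the groups $T_y$, $y\mapsto x$
(\cite{Ra}, X).

We shall use the following three theorems.

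\begin{itemize}
\item[(A)] {\it Purity of the branch locus} (\cite{SGA2}, X, th.~3.4). If $X$ is regular
and $X_L\to X$ is \'etale over all points of codimension one, then it is \'etale.

\item[(B)] {\it The homotopy sequence} (\cite{SGA1}, X, cor.~1.4). Let $C\to B$ be smooth
and proper with geometrically connected fibres, let $B$ be connected, and let $\bar b$ be
any geometric point of $B$. Then $\pi_1(C_{\bar b})\to\pi_1(C)\to\pi_1(B)\to1$ is exact.

\item[(C)] {\it Unramified class field theory of global fields} (\cite{A-T}, ch.~VIII).
The maximal abelian extension of a number field which is unramified at all finite primes
has finite degree, namely the narrow class number. If $\Gamma$ is a smooth, projective,
geometrically connected curve over a finite field $\F$, then the kernel of
$\pi_1(\Gamma)^{ab}\to G(\bar\F|\F)$ has finite order, namely the class number of $\Gamma$.
\end{itemize}

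Now let $X$ be of finite type over $\Z$. For $x\in X$ let $w(x)$ be the number of roots
of unity in $k(x)$. It is finite, because the algebraic closure of the prime field in the
finitely generated field $k(x)$ is a number field or a finite field. The following lemma
is classical. We include the proof since the residue fields may be imperfect.

\begin{lemma}\label{roots}
Let $L|K$ be a finite abelian extension, $x\in X$ a point of codimension one and
$y\in X_L$ a point over $x$, with ramification index $e(y|x)$. If $\#T_y$ is invertible
in $k(x)$, then
\[
e(y|x)\le \#T_y\le w(x).
\]
\end{lemma}

\begin{proof}
The first inequality holds because the inertia field is unramified over $K$ at $x$. Let
$\pi$ be a uniformizer of the discrete valuation ring $R=\cO_{X_L,y}$. Since $T_y$ acts
trivially on $k(y)$, the map
\[
\theta: T_y\lang k(y)^\times,\qquad \sigma\longmapsto \sigma\pi/\pi \bmod \pi,
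\]
does not depend on $\pi$ and is a homomorphism. Averaging over $H=\ker\theta$ yields an
$H$-invariant uniformizer and $H$-invariant representatives of all residue classes. So
$H$ acts trivially on every $R/\pi^m$, hence on $R$, and $\theta$ is injective.

An element $\tau$ of the decomposition group of $y$ commutes with $\sigma$, so that
$\tau(\sigma\pi/\pi)=\sigma(\tau\pi)/\tau\pi$. Thus $\tau$ fixes $\theta(\sigma)$. The
extension $k(y)|k(x)$ is normal, and each of its automorphisms is induced by such a
$\tau$ (\cite{Bo}, V, \S2, th.~2). Being a root of unity, $\theta(\sigma)$ is separable
over $k(x)$. Therefore it lies in $k(x)$.
\end{proof}

As the bound does not depend on $L$, it also holds for the inertia group of $x$ in an
infinite abelian extension whose finite subextensions satisfy the hypothesis.

\section{Valuations and nilpotent coverings}\label{s2}

For coverings of prime power degree, tameness has a description in which the
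compactification does not appear.

\begin{prop}\label{crit}
Let $X$ be regular, connected and proper over $\Z$, with function field $K$, and let
$U\subset X$ be a dense open subscheme. Let $p$ be a prime number and $L|K$ a Galois
extension of $p$-power degree such that $U_L\to U$ is \'etale. The following conditions
are equivalent.
\begin{itemize}
\item[\rm(i)] $U_L\to U$ is tame along $X-U$.
\item[\rm(ii)] $X_L\to X$ is \'etale over $X\otimes\Z_{(p)}$.
\item[\rm(iii)] Every discrete valuation ring of $K$ with residue characteristic $0$ or
$p$ is unramified in $L$.
\end{itemize}
\end{prop}

\begin{proof}
The inertia groups are $p$-groups, so (i) says that the image of the branch locus in
$\Spec(\Z)$ does not contain $(p)$. This image is closed because $X$ is proper, so it
then does not contain $(0)$ either. Hence (i) is equivalent to (ii).

Assume (ii) and let $V$ be a valuation ring as in (iii). By properness, $\Spec(K)\to X$
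extends to a morphism $\Spec(V)\to X\otimes\Z_{(p)}$. The pull-back of $X_L$ is finite
\'etale over $V$ with generic fibre $\Spec(L)$, which proves (iii). Conversely, (iii)
applies to the local rings of $X\otimes\Z_{(p)}$ in codimension one, and (A) gives (ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{i1}]
A finite nilpotent extension $L|K$ is the composite of its maximal $p$-subextensions
$L_p$, and the $p$-Sylow subgroup of an inertia group of $L|K$ maps isomorphically onto
the corresponding inertia group of $L_p|K$. So an \'etale covering $U_L\to U$ is tame
along $X-U$ if and only if all $U_{L_p}\to U$ are. By proposition~\ref{crit}\,(iii), this
condition does not involve $X$.
\end{proof}

\section{The finiteness theorem}\label{s3}

We turn to theorem~\ref{i2}, and begin with the coverings which do not come from the
constants. Let $U$ be a normal connected scheme of finite type over $\Z$ whose function
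field $K$ has characteristic zero. The group $\pi_1(U)^{ab}$ is a quotient of
$G(\bar K|K)$, and we put
\[
\Delta(U)=\text{the image of } G(\bar K|K\bar\Q) \text{ in } \pi_1(U)^{ab}.
\]

\begin{prop}\label{geom}
The group $\Delta(U)$ is finite.
\end{prop}

\begin{proof}
We use induction on the transcendence degree $d$ of $K|\Q$. If $d=0$, then $\Delta(U)=0$.
Let $d>0$, and let $F$ be the algebraic closure in $K$ of a subfield of transcendence
degree $d-1$. Then $K$ is the function field of a smooth, projective, geometrically
connected curve over $F$. Spread this curve out to a smooth projective morphism
\[
C\lang B
\]
with geometrically connected fibres, where $B$ is regular, connected and of finite type
over $\Z$, with function field $F$. Then $C$ is regular and birational to $U$.

For a dense open $U'\subset U$, the map $\Delta(U')\to\Delta(U)$ is surjective. We may
therefore assume that $U$ is open in $C$. After shrinking $B$, and $C$ and $U$ with it,
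we may also assume that every irreducible component of $C-U$ dominates $B$. Consider the
homomorphisms
\[
\pi_1(U)^{ab}\stackrel{\alpha}{\lang}\pi_1(C)^{ab}\stackrel{\beta}{\lang}\pi_1(B)^{ab}.
\]
Their composite maps $\Delta(U)$ into $\Delta(B)$, which is finite by induction. So it
suffices to show that $\alpha$ and $\beta$ have finite kernels.

By (A), the kernel of $\alpha$ is generated by the inertia groups of the finitely many
codimension one points of $C$ which are not in $U$. These points lie over the generic
point of $B$ and so have residue characteristic zero. Their inertia groups are finite by
lemma~\ref{roots}. Hence the abelian group $\ker\alpha$ is finite.

Let $b$ be a closed point of $B$; its residue field is finite. By (B) and the right
exactness of abelianization, $\ker\beta$ is the image of the composite
\[
\pi_1(C_{\bar b})\lang\pi_1(C_b)^{ab}\lang\pi_1(C)^{ab}.
\]
The first arrow lands in the kernel of $\pi_1(C_b)^{ab}\to G(\overline{k(b)}|k(b))$,
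which is finite by (C). Hence $\ker\beta$ is finite.
\end{proof}

\begin{proof}[Proof of theorem \ref{i2}]
The hypotheses imply that $X$ is integral and that $k$ is algebraically closed in its
function field $K$. Write $\pi_1^t(X,X-U)^{ab}=G(L|K)$. Since
$G(K\bar\Q|K)=G(\bar\Q|k)$, we have $L\cap K\bar\Q=Kk'$ with an abelian extension $k'|k$.
The group $G(L|Kk')$ is a quotient of $\Delta(U)$, hence finite. It remains to show that
$k'|k$ is finite.

Let $\p$ be a maximal ideal of $\cO$, and let $x$ be a generic point of the fibre of $X$
over $\p$, which is nonempty by assumption. As $X$ is normal and flat over $\cO$, the
ring $\cO_{X,x}$ is a discrete valuation ring dominating $\cO_\p$. Let $k''|k$ be a
finite subextension of $k'|k$, let $y\in X_{Kk''}$ be a point over $x$, and let $\q$ be
the prime of $k''$ below $y$. Ramification indices are multiplicative and $Kk''|K$ is
tame, so lemma~\ref{roots} gives
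\begin{equation}\label{ineq}
e(\q|\p)\ \le\ e(y|\p)\ =\ e(y|x)\,e(x|\p)\ \le\ w(x)\,e(x|\p).
\end{equation}
The left hand side is the order of the inertia group of $\p$ in $k''|k$, and the right
hand side does not depend on $k''$. So the inertia group of $\p$ in $k'|k$ is finite.

The smooth locus of $U$ over $\cO$ is nonempty and has open image in $\Spec(\cO)$. For
almost all $\p$ we can therefore choose $x$ in this locus. Then $e(y|x)=e(x|\p)=1$, and
(\ref{ineq}) shows that $\p$ is unramified in $k'$.

Consequently the inertia groups of all $\p$ generate a finite subgroup of the abelian
group $G(k'|k)$. The quotient by this subgroup is finite by (C).
\end{proof}

\begin{remark}
Tameness was used only at finitely many points: one generic point of each fibre which
misses the smooth locus of $U$. So the maximal abelian extension of $K$ which is \'etale
over $U$ and tame at these points is already finite.
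\end{remark}

\end{document}
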